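# Shadowing and limit sets on Julia sets of arbitrary degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barwell and Raines proved that, on a dendritic quadratic Julia set, the ω-limit sets are exactly the internally chain transitive sets. We prove this, together with shadowing, for every polynomial with connected, locally connected Julia set and for every backward stable rational map. We show that the characterization fails for a cubic rational map, and that shadowing fails whenever there is a Cremer point. We also prove that the averaged forms of these statements need no hypothesis: every rational map has asymptotic average shadowing on its Julia set. This determines all statistical limit sets, and shows that measures on repelling cycles are dense among the invariant measures on the Julia set.

## 1. Introduction

Let $f$ be a continuous surjection of a compact metric space $X$, with distance $[x,y]$. A *$\delta$-chain* is a finite or infinite sequence with $[fx_k,x_{k+1}]<\delta$. A nonempty closed set $A$ is *internally chain transitive* (ICT) if, for every $\delta>0$, any two points of $A$ are joined by a $\delta$-chain in $A$ with at least one step. ICT sets are invariant, and every ω-limit set is ICT [HSZ]. The map has:

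- *shadowing* if for every $\varepsilon>0$ there is $\delta>0$ such that every infinite $\delta$-chain admits $z\in X$ with $[f^kz,x_k]\le\varepsilon$ for all $k$;
- *h-shadowing* if the same holds for finite chains $x_0,\dots,x_n$, with the extra requirement $f^nz=x_n$;
- *limit shadowing* if, whenever $[fx_k,x_{k+1}]\to0$, there is $z$ with $[f^kz,x_k]\to0$;
- *asymptotic average shadowing* if the last statement holds with both limits taken in the Cesàro sense.

Rational maps have degree $d\ge2$ and Julia set $J$. On the sphere, $[z,w]$ is the chordal distance scaled to have diameter 1, and $D(a,r)$ is an open chordal disc.

### Previous results

For hyperbolic maps, the description of ω-limit sets goes back to Bowen [Bo]. Barwell and Raines [BR] proved shadowing, and the equality of ICT sets and ω-limit sets, for quadratic Julia sets that are dendrites, and more generally for Baldwin's symbolic dendrites $\mathcal D_\tau$. Barwell, Meddaugh and Raines [BMR] did the same for quadratic Julia sets whose kneading sequence is periodic and not an $n$-tupling. To my knowledge these are the strongest previous results on this question for Julia sets without uniform expansion.

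The general implications from h-shadowing to the description of ω-limit sets are in [BGO, BGOR]. Abstract criteria for shadowing to pass to a factor are in [GM, BG].

On the statistical side, Sigmund [Si] described the limit sets of empirical measures for systems with specification. Density of periodic measures is known for hyperbolic maps and for special classes such as strictly postcritically finite maps [Ta]. For a general rational map, Katok's method approximates the ergodic measures of positive Lyapunov exponent [PU].

### New results

Following Levin [Le], call $f$ *backward stable* if for every $\varepsilon>0$ there is $\delta>0$ such that every component of $f^{-n}(D(a,\delta))$, for $a\in J$ and $n\ge0$, has diameter at most $\varepsilon$. The components are not required to shrink as $n\to\infty$.

**Theorem A.** *Suppose that either*

1. *$f$ is a polynomial whose Julia set is connected and locally connected, or*
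2. *$f$ is a backward stable rational map.*

*Then $f|_J$ has h-shadowing, shadowing and limit shadowing. A nonempty closed set $A\subset J$ equals $\omega(z)$ for some $z\in J$ if and only if it is ICT.*

Case (1) allows any degree, several recurrent critical points, parabolic cycles and Siegel discs. Its proof also covers all the spaces $\mathcal D_\tau$.

For $z\in J$, let $V(z)$ be the set of weak\* limit points of $\frac1n\sum_{k<n}\delta_{f^kz}$. The *statistical limit set* $\omega_{\rm stat}(z)$ consists of the points all of whose neighbourhoods are visited by the orbit of $z$ with positive upper density.

**Theorem B.** *Let $f$ be any rational map.*

*(a) There are numbers $e_n\to0$ such that, for all $x,y\in J$ and $n\ge1$, some $z\in f^{-n}(y)$ satisfies*
$$\frac1n\sum_{k<n}[f^kz,f^kx]\le e_n .$$

*(b) $f|_J$ has asymptotic average shadowing.*

*(c) The sets $V(z)$, $z\in J$, are exactly the nonempty compact connected sets of invariant probability measures on $J$.*

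*(d) The sets $\omega_{\rm stat}(z)$, $z\in J$, are exactly the supports of invariant probability measures on $J$.*

*(e) Measures equidistributed on repelling cycles are dense among the invariant probability measures on $J$.*

Theorem B includes maps with Cremer points, Herman rings, or Julia sets that are not locally connected. The next two theorems show that, in this generality, the averaging cannot be removed. A compact set $\Lambda$ with $f(\Lambda)\subset\Lambda$ is *hyperbolic* if, for some $n$, the spherical derivative satisfies $\|Df^n\|>1$ on $\Lambda$.

**Theorem C.** *If $f$ is rational and $f|_J$ has shadowing, then every compact forward invariant subset of $J$ containing no critical point and no parabolic periodic point is hyperbolic. In particular, $f$ has no Cremer point.*

**Theorem D.** *There is a cubic rational map whose Julia set contains an ICT continuum that is not the ω-limit set of any point of the sphere.*

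For quadratic polynomials we obtain a partial converse to Theorem A(1).

**Corollary E.** *Let $f(z)=z^2+c$ have connected Julia set. Suppose that $f$ is not infinitely renormalizable and that $0$ is not on the boundary of a Siegel disc. Then $f|_J$ has shadowing if and only if $J$ is locally connected.*

We do not decide whether this equivalence holds for all connected polynomial Julia sets, nor whether Theorem D can occur for a polynomial.

Standard facts of complex dynamics are taken from [Mi]. We often use the following consequence of [Mi, Corollary 14.2] and compactness:

**(Ex)** For every $\rho>0$ there is $N(\rho)$ such that $f^n(D(w,\rho))\supset J$ for all $w\in J$ and $n\ge N(\rho)$.

## 2. Locally connected polynomial Julia sets

**Lemma 2.1.** *Let $f:X\to X$ be a continuous surjection. Suppose that for every $\varepsilon>0$ there are $r>0$ and $N\ge1$ with the following property.*

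**(P)** *If $1\le n\le N$ and $[f^nx,y]\le r$, there is $z\in f^{-n}(y)$ with $[f^kz,f^kx]\le\varepsilon$ for $0\le k\le n$. When $n=N$, it can be chosen so that also $[z,x]\le r/2$.*

*Then $f$ has h-shadowing, shadowing and limit shadowing, and every ICT set is an ω-limit set.*

*Proof.* Choose $\delta$ so that every $\delta$-chain satisfies $[f^kx_0,x_k]\le\min(\varepsilon,r/2)$ for $k\le N$. Given a $\delta$-chain $x_0,\dots,x_n$, we build an orbit backwards from $z_n=x_n$.

Suppose that $t>0$ and $[z_t,x_t]\le r/2$. Put $s=\max(t-N,0)$. Then $[f^{t-s}x_s,z_t]\le r$. So (P) gives $z_s\in f^{-(t-s)}(z_t)$ whose orbit follows $x_s,\dots,x_t$ within $2\varepsilon$. If $s>0$, it also gives $[z_s,x_s]\le r/2$, and we continue. This proves h-shadowing. Shadowing follows by compactness.

The remaining implications are known [BGO, BGOR]; we recall the argument. Let $\delta(\varepsilon)$ be a modulus for h-shadowing. Put $\varepsilon_1=1$ and $\varepsilon_{i+1}=\frac12\min(\varepsilon_i,\delta(\varepsilon_i))$. If $[fx_k,x_{k+1}]\to0$, choose $t_1<t_2<\cdots$ so that these errors are less than $\delta(\varepsilon_i)/2$ for $k\ge t_i$.

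Fix $M$ and put $w_M=x_{t_M}$. If $w_{i+1}$ is within $\varepsilon_{i+1}$ of $x_{t_{i+1}}$, then
$$x_{t_i},\dots,x_{t_{i+1}-1},w_{i+1}$$
is a $\delta(\varepsilon_i)$-chain. Let $w_i$ shadow it within $\varepsilon_i$ and end exactly at $w_{i+1}$. Take a limit point of $w_1$ as $M\to\infty$, and let $z$ be a preimage of it under $f^{t_1}$. Then $[f^kz,x_k]\le\varepsilon_i$ for $t_i\le k<t_{i+1}$. This proves limit shadowing.

Finally, let $A$ be ICT. Take a sequence $(a_i)$ in $A$ with every tail dense, and join $a_i$ to $a_{i+1}$ by a $(1/i)$-chain in $A$. A point that limit shadows the concatenation has ω-limit set $A$. ∎

**Proposition 2.2.** *Let $g:Y\to Y$ be multiplication by $d$ on $\mathbb R/\mathbb Z$, or a full one-sided shift. Let $\pi:Y\to X$ be a continuous surjection with $\pi g=f\pi$ and*
$$g(\pi^{-1}(x))=\pi^{-1}(fx)\qquad\text{for all }x\in X.\tag{2.1}$$
*Then the conclusions of Lemma 2.1 hold.*

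*Proof.* In the usual metric on $Y$, given $s,t'\in Y$ and $n\geq 1$, there is $t\in g^{-n}(t')$ with
$$[g^ks,g^kt]\le2^{k-n}[g^ns,t']\qquad(0\le k\le n).\tag{2.2}$$
Given $\varepsilon$, choose $\eta$ so that $[s,t]\le\eta$ implies $[\pi s,\pi t]\le\varepsilon/2$. Cover $Y$ by finitely many closed sets of diameter at most $\eta$, and call their images under $\pi$ *tiles*. Choose $r>0$ smaller than the distance between any two disjoint tiles. Then choose $N$ so that $[s,t]\le2^{-N}\eta$ implies $[\pi s,\pi t]\le r/4$.

Suppose first that $f^nx$ and $y$ lie in one tile. Then $f^nx=\pi s'$ and $y=\pi t'$ with $[s',t']\le\eta$. By (2.1) there is $s\in\pi^{-1}(x)$ with $g^ns=s'$. Take $t$ from (2.2) and put $z=\pi t$. Then $f^nz=y$ and $[f^kz,f^kx]\le\varepsilon/2$ for $k\le n$. If $n=N$, then also $[z,x]\le r/4$.

In general, if $[f^nx,y]\le r$, tiles containing these two points have a common point $y'$. Apply the previous paragraph to $(x,y')$ to get $z'$, and then to $(z',y)$. This proves (P). ∎

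**Proof of Theorem A(1).** We may assume that $f$ is monic. By Carathéodory's theorem, the landing points of external rays define a continuous surjection $\pi:\mathbb R/\mathbb Z\to J$ with $\pi(ds)=f(\pi s)$. If a ray lands at $fx$, one of its preimage rays lands at $x$, because $f$ is locally a branched covering [Mi, §18]. This is (2.1), so Proposition 2.2 applies. ∎

**Baldwin's dendrites.** Proposition 2.2 also contains the symbolic form of the theorem of [BR], whose notation we use. Write $u\approx v$ if the two sequences agree wherever neither has a $*$, and put $c=*\tau$. By definition, $x\in\mathcal D_\tau$ means that $\sigma^nx=c$ whenever $x_n=*$ or $\sigma^nx\approx c$. Acceptability of $\tau$ gives $c\in\mathcal D_\tau$.

Every binary sequence $s$ satisfies $s\approx x$ for some $x\in\mathcal D_\tau$. If $s\notin\mathcal D_\tau$, take the least $n$ with $\sigma^ns\approx c$, and put $x=s_0\dots s_{n-1}c$. If $\sigma^kx\approx c$ for some $k<n$, then $\sigma^{n-k}c\approx c$. Hence $\sigma^{n-k}c=c$ and $\sigma^ks\approx c$, contrary to minimality. So $x\in\mathcal D_\tau$.

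This $x$ is unique. At the first place where two candidates differ, one has a $*$, and so has tail $c$. The other tail is then $\approx c$, hence equal to $c$.

Put $\pi(s)=x$. The conditions $x_i=0$ and $x_i=1$ are open, so $\pi$ has closed graph. It is continuous because $\mathcal D_\tau$ is compact and metrizable. The fibre $\pi^{-1}(x)$ consists of all ways of filling in the stars of $x$. Thus $\pi$ is a factor map satisfying (2.1).

## 3. Green functions of pullbacks

Now let $f$ be any rational map. We will weight the preimages of a point by a Green function. These weights are compatible with iteration, and we show that they concentrate near the pole when the pole lies in $J$.

Put $\ell(z,w)=-\log[z,w]\ge0$. Let $m$ be normalized spherical area, and write $dd^c=\Delta/2\pi$. Then
$$m(D(a,r))=r^2,\qquad \int\ell(z,w)\,dm(z)=\tfrac12,\qquad dd^c\ell(\cdot,w)=m-\delta_w .$$

Let $F:\mathbb C^2\to\mathbb C^2$ be a homogeneous lift of $f$. Capital letters denote vectors over points of the sphere. Since $\log\|FZ\|-d\log\|Z\|$ is bounded, there is a continuous function $v$ on the sphere with
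$$d^{-j}\log\|F^jZ\|-\log\|Z\|=v(z)+O(d^{-j}).\tag{3.1}$$

Fix a disc $D=D(a,R)$ with $0<R\le1/2$, and put $\Omega_j=f^{-j}(D)$. **All constants in this section are independent of $D$.**

The set $\Omega_j$ has finitely many components, each regular for the Dirichlet problem. Let $G_j(z,w)$ be its Green function, set equal to zero unless $z$ and $w$ lie in the same component. For $w\in\Omega_j$, let $\nu_{j,w}$ be harmonic measure at $w$. The function $G_j(\cdot,w)$ is continuous and subharmonic away from $w$, and
$$dd^cG_j(\cdot,w)=\nu_{j,w}-\delta_w.$$

Sums over preimages always count multiplicity. We have
$$G_j(f^kx,y)=\sum_{z\in f^{-k}(y)}G_{j+k}(x,z).\tag{3.2}$$
Indeed, as functions of $x\in\Omega_{j+k}$, both sides have the same logarithmic poles, are harmonic elsewhere, and vanish on the boundary. The explicit Green function of a disc gives
$$G_0(a,y)\ge\log2\qquad\text{if }[a,y]\le R/2.\tag{3.3}$$

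Define $T_j(w)=\int G_j(w,z)\,dm(z)$. Then $T_j\ge0$, and $dd^cT_j=-m$ in $\Omega_j$.

**Lemma 3.1.** *For $w\in\Omega_j$ and $z\ne w$,*
$$G_j(z,w)=\ell(z,w)-\int\ell(z,\zeta)\,d\nu_{j,w}(\zeta)+T_j(w),\tag{3.4}$$
$$T_j(w)=v(w)-\int v\,d\nu_{j,w}+O(d^{-j}).\tag{3.5}$$
*Consequently there is $C_0>0$ such that $G_j\le\ell+C_0$ for all $j$.*

*Proof.* As functions of $z$, the two sides of (3.4) have the same Laplacian and the same integral against $m$. So they agree almost everywhere. Both are subharmonic away from $w$, so they agree at every $z\ne w$.

Let $A$ be a unit vector over $a$, and put
$$v_j(z)=d^{-j}\log|\langle F^jZ,A\rangle|-\log\|Z\|.$$
On $\overline{\Omega_j}$ we have
$$|\langle F^jZ,A\rangle|^2/\|F^jZ\|^2=1-[f^jz,a]^2\in[3/4,1].$$
Hence $v_j$ is smooth near $\overline{\Omega_j}$, with $dd^cv_j=-m$. By (3.1), $v_j=v+O(d^{-j})$ on $\overline{\Omega_j}$. The Poisson–Jensen formula gives $v_j(w)=\int v_j\,d\nu_{j,w}+T_j(w)$, which proves (3.5).

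Thus $T_j$ is uniformly bounded. The last assertion follows from (3.4), since $\ell\ge0$. ∎

The next lemma is the main estimate.

**Lemma 3.2.** *Let $\theta_j$ be the supremum of $T_j(w)$ over all $w\in J$ and all discs $D$ as above. Then $\theta_j\to0$.*

*Proof.* Choose $b>0$ with $2b<\operatorname{diam}J$, such that $[z,w]\le b$ implies $[fz,fw]\le1/2$. Put $t=C_0+\log(1/b)$. Fix $0<\rho\le\min(b/2,1/16)$, and let $j\ge N(\rho)$. Since $T_j$ vanishes off $\Omega_j$, we need only consider $w\in J\cap\Omega_j$.

*Claim. For every $s\in[\rho,2\rho]$, there is $z$ with $[z,w]=s$ and $G_j(z,w)\le t$.*

Suppose instead that $G_j(\cdot,w)>t$ on the boundary of $B=\overline{D(w,s)}$. By (3.2), for $z\in\partial B$ and $0\le k\le j$,
$$G_{j-k}(f^kz,f^kw)\ge G_j(z,w)>t.$$
Lemma 3.1 then gives $[f^kz,f^kw]<b$.

We show by induction that $f^k(B)\subset\overline{D(f^kw,b)}$ for $k\le j$. This holds for $k=0$. If it holds for some $k<j$, then $f^{k+1}(B)\subset\overline{D(f^{k+1}w,1/2)}$. After rotating $f^{k+1}w$ to $0$, the map $f^{k+1}$ therefore has no pole in $B$. The maximum principle extends the bound on $\partial B$ to all of $B$.

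In particular, $f^j(B)$ has diameter at most $2b$. By (Ex) it contains $J$, a contradiction. This proves the claim.

Write $\nu=\nu_{j,w}$. Apply (3.4) at the point given by the claim. Since $T_j\geq 0$ and $[z,\zeta]\ge|s-[\zeta,w]|$, we get
$$\log\frac1{2\rho}-t\le\int\log\frac1{|s-[\zeta,w]|}\,d\nu(\zeta).$$
Average over $s\in[\rho,2\rho]$. For every $\zeta$, the averaged integrand is at most $\log(2e/\rho)$. If $[\zeta,w]\ge\sqrt\rho$, it is at most $\log(2/\sqrt\rho)$. Hence $p=\nu\{\zeta:[\zeta,w]\ge\sqrt\rho\}$ satisfies
$$p\le\frac{t+\log(4e)}{\log(e/\sqrt\rho)}.$$
By (3.5),
$$T_j(w)\le\sup_{[\zeta,\zeta']\le\sqrt\rho}|v(\zeta)-v(\zeta')|+2p\|v\|_\infty+O(d^{-j}).$$
These bounds are uniform in $w$ and $D$. Let $j\to\infty$ and then $\rho\to0$. ∎

Define
$$S_j(w,y,\varepsilon)=\sum_{\substack{z\in f^{-j}(y)\\ [z,w]\ge\varepsilon}}G_j(w,z),\qquad M_j(y)=C_0+\int\ell(f^ju,y)\,dm(u).$$

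**Lemma 3.3.** *For $w\in J$, any point $y$ of the sphere, and $0<\varepsilon\le1/2$,*
$$S_j(w,y,\varepsilon)\le256\,\varepsilon^{-4}\,\theta_j\,M_j(y).$$

*Proof.* We may assume $w\in\Omega_j$. Use a rotated coordinate $u$ in which $w=0$. Put $H(u)=\sum G_j(u,z)$, summing over the same points $z$ as in $S_j(w,y,\varepsilon)$.

On $\{|u|<\varepsilon\}$, the function $H$ is nonnegative, continuous and subharmonic, and it vanishes off $\Omega_j$. By (3.2),
$$H(u)\le G_0(f^ju,y)\le C_0+\ell(f^ju,y).$$
The area mean value inequality on discs of radius $\varepsilon/2$ gives
$$H(u)\le K:=16\varepsilon^{-2}M_j(y)\qquad(|u|\le\varepsilon/2).$$

On $U=\Omega_j\cap\{|u|<\varepsilon/2\}$ we have $\Delta T_j=-2(1+|u|^2)^{-2}\le-1$. Therefore
$$H(u)-4K\varepsilon^{-2}\bigl(|u|^2+4T_j(u)\bigr)$$
is subharmonic on $U$. Its upper limits on $\partial U$ are nonpositive, since $H=0$ on $\partial\Omega_j$ and $H\le K$ on the circle. The maximum principle gives $H(0)\le16K\varepsilon^{-2}T_j(0)$, as required. ∎

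It remains to control $M_j$. Part (ii) below is a known type of proximity estimate; compare Drasin and Okuyama [DO].

**Lemma 3.4.** *(i) There is $C_1$ such that, for all $n$, $y$ and $u\notin f^{-n}(y)$,*
$$\Bigl|\sum_{y'\in f^{-n}(y)}\ell(u,y')-\ell(f^nu,y)\Bigr|\le C_1d^n.$$

*(ii) The numbers $L_n=\sup_{y\in J}\int\ell(f^nu,y)\,dm(u)$ are $O(\lambda^n)$ for every $\lambda>1$.*

*Proof.* (i) Using unit vectors, factor $F^nU\wedge Y=c\prod_{y'}(U\wedge Y')$. Since $[u,y']=|U\wedge Y'|$, the difference in (i) equals
$$\log|c|-\log\|F^nU\|=\log|c|+O(d^n).$$
The difference is nonnegative when $f^nu$ is antipodal to $y$, and its integral in $u$ is at most $d^n/2$. Hence $\log|c|=O(d^n)$.

(ii) No critical point in $J$ is periodic, so an orbit in $J$ meets each critical point at most once. The local degrees of all iterates at points of $J$ are therefore bounded by a single number $P\ge1$.

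Fix $N$. By compactness there is $\kappa>0$ such that, for $y\in J$ and $1\le s\le N$, every disc of radius $\kappa$ contains at most $P$ points of $f^{-s}(y)$, counted with multiplicity. By (i) there is $C=C(N)$ such that, for these $y$ and $s$,
$$\ell(f^su,y)\le-P\log\operatorname{dist}(u,f^{-s}(y))+C.$$

Fix $y\in J$ and put $h_i(u)=-\log\operatorname{dist}(u,f^{-i}(y))$. Apply the last inequality to a point of $f^{-i}(y)$ nearest to $f^su$. This gives $h_i(f^su)\le Ph_{i+s}(u)+C$. With $q=\lceil n/N\rceil$, iteration yields
$$\ell(f^nu,y)=h_0(f^nu)\le P^q\bigl(h_n(u)+qC\bigr).$$
Since $f^{-n}(y)$ has at most $d^n$ points,
$$\int h_n\,dm\le\int_0^\infty\min(1,d^ne^{-2t})\,dt=\tfrac12(n\log d+1).$$
Thus each $L_n$ is finite and $\limsup L_n^{1/n}\le P^{1/N}$. Since $N$ is arbitrary, (ii) follows. ∎

## 4. Proofs of Theorem B and Theorem A(2)

**Proof of B(a).** Fix $0<\varepsilon\le1/2$, and let $n$ be large, independently of $x$ and $y$. If $f^nx=y$, take $z=x$. Otherwise put
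$$l=\lfloor\varepsilon n\rfloor,\qquad q=n-l,\qquad D=D(f^qx,1/2).$$
Give each $z\in f^{-n}(y)$ the finite weight $G_q(x,z)$. By (3.2), the total weight is
$$W=\sum_{y'\in f^{-l}(y)}G_0(f^qx,y').$$
Let $N_0=N(1/4)$. By (Ex), each point of $f^{-(l-N_0)}(y)$ has an $f^{N_0}$-preimage in $D(f^qx,1/4)$. So (3.3) gives
$$W\ge d^{\,l-N_0}\log2.$$

For $0\le k<q$, let $W_k$ be the total weight of those $z$ with $[f^kz,f^kx]\ge\varepsilon$. Group these points by the value of $f^kz$ and apply (3.2). Lemmas 3.3 and 3.4(i) then give
$$W_k=\sum_{y'\in f^{-l}(y)}S_{q-k}(f^kx,y',\varepsilon)\le256\,\varepsilon^{-4}\theta_{q-k}\bigl((C_0+C_1)d^l+L_{n-k}\bigr).$$
By Lemma 3.4(ii), $\max_{i\le n}L_i\le d^l$ for large $n$. Hence $W_k/W\le C\theta_{q-k}$, where $C$ depends only on $f$ and $\varepsilon$.

The weighted mean, over $z$, of the number of $k<q$ with $[f^kz,f^kx]\ge\varepsilon$ is therefore at most $C\sum_{j\le n}\theta_j$. This is $o(n)$ by Lemma 3.2. Choose $z$ for which this number is at most the mean. Then
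$$\sum_{k<n}[f^kz,f^kx]\le\varepsilon q+o(n)+l\le2\varepsilon n+o(n),$$
uniformly in $x$ and $y$. Since $\varepsilon$ is arbitrary, (a) follows. ∎

Applying (a) backwards to finitely many orbit segments, and then using compactness, gives a gluing property.

**(G)** Given $y_i\in J$ and $n_i\ge1$ for $i\ge1$, there is $z\in J$ such that, for every $i$,
$$\sum_{k<n_i}[f^{n_1+\dots+n_{i-1}+k}z,\ f^ky_i]\le n_ie_{n_i}.$$

**Proof of B(b).** Suppose that $\sum_{k<n}[fx_k,x_{k+1}]=o(n)$. For $s\ge0$, put $x_k^{(s)}=f^{k-i}x_i$, where $i$ is the largest multiple of $2^s$ not exceeding $k$. Since $f$ is Lipschitz, for each fixed $s$,
$$\sum_{k<n}[x_k,x^{(s)}_k]=o(n).$$
Choose $0=t_0<t_1<\cdots$ so that, for $s\geq 1$, the number $t_s\ge4^s$ is a multiple of $2^s$, and this sum is at most $2^{-s}n$ for all $n\ge t_s$.

Put $x'_k=x_k^{(s)}$ for $t_s\le k<t_{s+1}$. For every $s\geq 1$,
$$\sum_{k<n}[x_k,x'_k]\le t_s+2^{1-s}n,$$
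so the left side is $o(n)$. The sequence $(x'_k)$ is a concatenation of orbit segments whose lengths tend to infinity, and the segment containing time $n\geq 1$ has length at most $\sqrt n$. Hence (G) gives $z$ with $\sum_{k<n}[f^kz,x'_k]=o(n)$. ∎

**Proof of B(c) and B(d).** Each $V(z)$ is a nonempty compact connected set of invariant measures. Conversely, in a compact system with asymptotic average shadowing, every such set is some $V(z)$ [DTY, KLO]. This proves (c).

A point has a neighbourhood visited with density zero exactly when it has a neighbourhood that is null for all measures in $V(z)$. Thus $\omega_{\rm stat}(z)$ is the support of $\sum_{i\ge1}2^{-i}\mu_i$, where $(\mu_i)$ is dense in $V(z)$. Conversely, given an invariant probability measure $\mu$, choose $z$ with $V(z)=\{\mu\}$. ∎

**Proof of B(e).** We use two published results.

First, (G) with all $n_i$ equal gives the approximate product property of Pfister and Sullivan. Their theorem [PS, Theorem 2.1] says that every invariant measure $\mu$ is then a limit of ergodic measures of entropy greater than any prescribed $h<h(\mu)$.

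Second, an ergodic measure of positive entropy on $J$ has positive Lyapunov exponent, by Ruelle's inequality. It is therefore a limit of measures on repelling cycles, by Katok's approximation theorem for holomorphic maps [PU, §11.6].

Let $\mu_f$ be the measure of maximal entropy. Any invariant $\mu$ is the limit, as $s\downarrow0$, of $(1-s)\mu+s\mu_f$. These measures have positive entropy, so the two results prove (e). ∎

**Proof of Theorem A(2).** We verify (P). Given $\varepsilon$, choose $R\le1/2$ so that all pullback components of discs $D(a,R)$, $a\in J$, have diameter at most $\varepsilon$. Put $r=R/4$. Choose $\delta\le r$ so that all pullback components of discs $D(a,\delta)$, $a\in J$, have diameter at most $r/4$. By Lemma 3.2, choose $N$ with
$$256\,(r/4)^{-4}\,\theta_N\,(C_0+\tfrac12)\,\delta^{-2}<\log2.$$

Let $x,y\in J$ satisfy $[f^nx,y]\le r$. Take $D=D(f^nx,R)$, and let $U$ be the component of $\Omega_n$ containing $x$. It maps onto $D$, so it contains a preimage of $y$. Every $z\in U$ satisfies $[f^kz,f^kx]\le\varepsilon$ for $k\le n$. This proves the first part of (P).

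Now let $n=N$. Since $\int M_N\,dm=C_0+\frac12$, there is $y'\in D(y,\delta)$ with $M_N(y')\le(C_0+\frac12)\delta^{-2}$. By Lemma 3.3 and (3.3),
$$S_N(x,y',r/4)<\log2\le G_0(f^Nx,y').$$
By (3.2), some $z'\in f^{-N}(y')$ has $[z',x]<r/4$ and $G_N(x,z')>0$. In particular $z'\in U$.

The component of $f^{-N}(D(y,\delta))$ containing $z'$ lies in $U$, has diameter at most $r/4$, and contains a preimage $z$ of $y$. Then $z\in J$ and $[z,x]\le r/2$. ∎

## 5. An obstruction to shadowing

**Proof of Theorem C.** Let $\Lambda$ be a set as in the statement.

*Step 1: reduction to ICT sets.* If $\Lambda$ is not hyperbolic, there are $x_n\in\Lambda$ with $\|Df^n(x_n)\|\le1$. The function $\log\|Df\|$ is continuous on $\Lambda$. Take a limit of the empirical measures of these orbit segments, and then a suitable ergodic component. This gives an ergodic measure with $\int\log\|Df\|\le0$. Its support is not hyperbolic, and it is an ω-limit set, hence ICT. So it suffices to treat the case that $\Lambda$ is ICT.

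Choose $b>0$ with $2b<\operatorname{diam}J$, such that $f$ is injective on $D(x,2b)$ for every $x\in\Lambda$.

*Step 2: there is $\delta_0\in(0,b]$ with the following property.* For $x\in\Lambda$, $n\ge1$, and $u$ anywhere on the sphere,
$$[u,x]=b\ \text{ and }\ \max_{0\le k\le n}[f^ku,f^kx]\le b\quad\Longrightarrow\quad[f^nu,f^nx]\ge\delta_0.\tag{5.1}$$

Fix a repelling periodic point $p$. Choose $\varepsilon\le b/4$ so small that $[f^kz,f^kp]\le\varepsilon$ for all $k\ge0$ forces $z=p$. Let $\delta$ correspond to $\varepsilon$ in the shadowing property. Choose $0<\eta\le b/4$ with $(1+\operatorname{Lip}f)\eta<\delta$.

The set $E=\{u:\operatorname{dist}(u,J)\ge\eta\}$ is a compact subset of the Fatou set. By Sullivan's theorem and the classification of periodic Fatou components, the closure of its forward orbit meets $J$ only in parabolic periodic points. So there is $\delta_0\in(0,\eta]$ such that this forward orbit stays at distance at least $\delta_0$ from $\Lambda$.

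Suppose that $x,u,n$ violate (5.1). Then none of $u,\dots,f^nu$ lies in $E$. For $k<n$, choose $u_k\in J$ within $\eta$ of $f^ku$. Then $u_0,\dots,u_{n-1},f^nx$ is a $\delta$-chain.

Since $\Lambda$ is ICT, the segment $x,\dots,f^nx$ extends to a periodic $\delta$-chain $(x_k)$ in $\Lambda$, with a period $Q>n$. Fix also a $\delta$-chain in $J$ from $x$ to $p$, with $l$ steps. For each $i\ge1$, consider
$$u_0,\dots,u_{n-1},\ x_n,\dots,x_{iQ}=x,$$
followed by the fixed chain to $p$ and then by the orbit of $p$. Let $z_i$ shadow this sequence within $\varepsilon$.

By the choice of $\varepsilon$, all the points $f^{iQ}z_i$ lie in the finite set $f^{-l}(p)$. Hence $f^{iQ}z_i=f^{jQ}z_j$ for some $i<j$. Put $z'=f^{(j-i)Q}z_j$.

For $0\le k\le iQ$, both $f^kz_i$ and $f^kz'$ lie within $3b/2$ of $x_k$. They coincide at $k=iQ$, so injectivity on the discs $D(x_k,2b)$ gives $z_i=z'$. But
$$[z',x]\le b/4,\qquad [z_i,x]\ge b-\eta-\varepsilon\ge b/2.$$
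This contradiction proves (5.1).

*Step 3: expansion.* For $x\in\Lambda$, put
$$B=\{u:[f^ku,f^kx]<b\text{ for }0\le k\le n\}.$$
The map $f^n$ is injective on $B$. At any point of $\partial B$, one of the defining inequalities becomes an equality. If this happens at time $n$, the image is at distance $b$ from $f^nx$. Otherwise (5.1) applies from that time on. In both cases the image lies outside $D(f^nx,\delta_0)$.

It follows that $f^n(B)\supset D(f^nx,\delta_0)$, so $f^n$ has a univalent inverse branch on this disc with values in $B$. By Koebe's quarter theorem, in a rotated coordinate centred at $x$, the set $B$ contains the disc about $0$ of radius $\delta_0/(4\|Df^n(x)\|)$.

Since $f^n(B)$ does not contain $J$, property (Ex) forces these radii to tend to zero uniformly in $x$. Thus $\|Df^n\|\to\infty$ uniformly on $\Lambda$.

Finally, a Cremer cycle is a nonhyperbolic invariant subset of $J$ with no critical or parabolic point, so there is none. ∎

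**Proof of Corollary E.** One direction is Theorem A. Conversely, suppose that $f|_J$ has shadowing. By Theorem C there is no Cremer cycle.

Suppose there is a cycle of Siegel discs, and let $\Lambda$ be the union of their boundaries. It contains no critical point, by hypothesis. It contains no parabolic point, because a quadratic polynomial has at most one nonrepelling cycle in $\mathbb C$. It is not hyperbolic, because each of its neighbourhoods contains entire orbits in the Siegel discs, along which the derivatives are bounded. This contradicts Theorem C.

So either $f$ has an attracting or parabolic cycle in $\mathbb C$, or all its cycles in $\mathbb C$ are repelling. In the first case $J$ is locally connected by Douady and Hubbard [DH]. In the second it is locally connected by Yoccoz's theorem [Hu], since $f$ is not infinitely renormalizable. ∎

## 6. An ICT set that is not an ω-limit set

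**Proof of Theorem D.** We use Herman's family
$$f_t(z)=e^{2\pi it}z^2\,\frac{z-4}{1-4z},\qquad t\in\mathbb R/\mathbb Z.$$
The set we construct is an annular version of Pérez-Marco's hedgehogs [PM].

Each $f_t$ commutes with $\iota(z)=1/\bar z$ and restricts to an orientation-preserving analytic diffeomorphism of the unit circle $S$. Its critical points are the fixed points $0,\infty$ and two further points exchanged by $\iota$. The rotation number $\operatorname{rot}:\mathbb R/\mathbb Z\to\mathbb R/\mathbb Z$ is continuous and onto.

Choose $1<R<R'$ so that every $f_t$ embeds $U=\{1/R'<|z|<R'\}$ in $\mathbb C\setminus\{0\}$. On $U$, the map $f_t$ preserves the two sides of $S$. Put $K=\{1\le|z|\le R\}$.

*Step 1: there is an irrational $\alpha$ such that, whenever $\operatorname{rot}(t)=\alpha$, the circle $S$ lies in $J(f_t)$ and all periodic points in $K$ are repelling.*

Let $O_j$ be the open set of parameters $t$ such that:

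- some repelling periodic point is at distance less than $1/j$ from $S$;
- all periodic points of period at most $j$ in $\{1+1/j\le|z|\le R\}$ are repelling.

Suppose that $\operatorname{rot}(t)$ is rational. Then $S$ contains a cycle with multiplier at least 1. This cycle lies in $J(f_t)$, so the first condition holds by density of repelling points.

The circle also contains a cycle with multiplier in $(0,1]$. Its attracting or parabolic basin contains a critical point other than $0,\infty$, and by symmetry it contains both such points. Every attracting or parabolic cycle attracts a critical point, and Cremer points and Siegel boundaries lie in the postcritical closure. Hence all cycles other than this one, $0$ and $\infty$ are repelling. So $t\in O_j$ for every $j$.

The compact sets $\operatorname{rot}(O_j^{\,c})$ therefore contain no rational number, and so are nowhere dense. By Baire's theorem, some irrational $\alpha$ avoids them all.

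If $\operatorname{rot}(t)=\alpha$, then $t\in\bigcap_jO_j$, so $J(f_t)$ meets $S$. By Denjoy's theorem $f_t|_S$ is minimal. Thus $S\subset J(f_t)$, and $S$ has no periodic points. All periodic points in $K\setminus S$ are repelling by the second condition.

*Step 2: for such $t$, a point whose forward orbit stays in $K$ lies in $J(f_t)$.*

Suppose a Fatou orbit stays in $K$. By Step 1 it cannot converge to a nonrepelling cycle. So it enters a rotation domain and accumulates on a cycle of Jordan curves, which lie in $K\setminus S$ and in the Fatou set.

For each curve $\Gamma$ of this cycle, define $W(\Gamma)$ as follows. If $\Gamma$ surrounds $0$, it is the annulus between $\Gamma$ and $\iota\Gamma$. Otherwise it is the disc bounded by $\Gamma$. Its closure lies in $U$, where $f_t$ is an embedding, so $f_t(W(\Gamma))=W(f_t\Gamma)$. By Montel's theorem, $W(\Gamma)$ lies in the Fatou set.

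In the annulus case this contradicts $S\subset J(f_t)$. In the disc case, Brouwer's theorem gives a periodic point in $\overline{W(\Gamma)}\subset K$. This point lies in the Fatou set, contrary to Step 1.

*Step 3: construction of the set.*

Choose irrationals $\alpha_j\to\alpha$ of bounded type, and parameters $t_j$ with $\operatorname{rot}(t_j)=\alpha_j$. Passing to a subsequence, assume that $t_j\to t$. Then $\operatorname{rot}(t)=\alpha$.

By Herman's theorem [He], $f_{t_j}|_S$ is analytically conjugate to a rotation. So $S$ lies in an invariant rotation domain. This is a Herman ring, since each side of $S$ contains a superattracting fixed point.

Each boundary component of an invariant Herman ring of bounded type contains a critical point. This follows from Zhang's theorem [Zh] by surgery; see [Li, §2.1]. Since $U$ contains no critical point, the outer half of the ring is not contained in $K$.

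Moving outwards from $S$, take the first invariant curve of the ring that meets $\{|z|=R\}$. Let $A_j\subset K$ be the closed annulus between $S$ and this curve. On $A_j$, the map $f_{t_j}$ is conjugate to a rotation of a closed round annulus. Hence $A_j$ is ICT for $f_{t_j}$.

Pass to a Hausdorff limit $A^+$. It is a continuum with $S\subset A^+\subset K$, and it meets $\{|z|=R\}$. It is ICT for $f_t$: since $f_{t_j}\to f_t$ uniformly, moving the points of a fine chain in $A_j$ to nearby points of $A^+$ gives a fine chain for $f_t$. In particular $A^+$ is invariant, and Step 2 gives $A^+\subset J(f_t)$.

Put $A=A^+\cup\iota(A^+)$. It is the union of two ICT continua that share $S$, so it is an ICT continuum in $J(f_t)$.

*Step 4: $A$ is not an ω-limit set.*

If $\omega(z)=A$, the orbit of $z$ eventually stays in $U$. There $f_t$ preserves $S$ and each of its sides. So $\omega(z)$ is contained in $\{|z|\ge1\}$ or in $\{|z|\le1\}$. But $A$ meets both $\{|z|=R\}$ and $\{|z|=1/R\}$, a contradiction. ∎

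## References

- [BG] A. Bura, C. Good, *Topological notions of shadowing under semi-conjugacy*, arXiv:2611.26566.
- [BGO] A. Barwell, C. Good, P. Oprocha, *Shadowing and expansivity in subspaces*, Fund. Math. 219 (2012).
- [BGOR] A. Barwell, C. Good, P. Oprocha, B. Raines, *Characterizations of ω-limit sets in topologically hyperbolic systems*, Discrete Contin. Dyn. Syst. 33 (2013).
- [BMR] A. Barwell, J. Meddaugh, B. Raines, *Shadowing and ω-limit sets of circular Julia sets*, Ergodic Theory Dynam. Systems 35 (2015).
- [Bo] R. Bowen, *ω-limit sets for Axiom A diffeomorphisms*, J. Differential Equations 18 (1975).
- [BR] A. Barwell, B. Raines, *The ω-limit sets of quadratic Julia sets*, Ergodic Theory Dynam. Systems 35 (2015); arXiv:1205.0191.
- [DH] A. Douady, J. Hubbard, *Étude dynamique des polynômes complexes*, Publ. Math. d'Orsay, 1984–85.
- [DO] D. Drasin, Y. Okuyama, *Equidistribution and Nevanlinna theory*, Bull. London Math. Soc. 39 (2007).
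- [DTY] Y. Dong, X. Tian, X. Yuan, *Ergodic properties of systems with asymptotic average shadowing property*, J. Math. Anal. Appl. 432 (2015).
- [GM] C. Good, J. Meddaugh, *Shifts of finite type as fundamental objects in the theory of shadowing*, Invent. Math. 220 (2020).
- [He] M. Herman, *Sur la conjugaison différentiable des difféomorphismes du cercle à des rotations*, Publ. Math. IHÉS 49 (1979).
- [HSZ] M. Hirsch, H. Smith, X.-Q. Zhao, *Chain transitivity, attractivity, and strong repellors for semidynamical systems*, J. Dynam. Differential Equations 13 (2001).
- [Hu] J. Hubbard, *Local connectivity of Julia sets and bifurcation loci: three theorems of J.-C. Yoccoz*, in Topological Methods in Modern Mathematics, 1993.
- [KLO] D. Kwietniak, M. Łącka, P. Oprocha, *Generic points for dynamical systems with average shadowing*, Monatsh. Math. 183 (2017); arXiv:1603.04091.
- [Le] G. Levin, *On backward stability of holomorphic dynamical systems*, Fund. Math. 158 (1998).
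- [Li] W. R. Lim, *A priori bounds and degeneration of Herman rings with bounded type rotation number*, arXiv:2302.07794.
- [Mi] J. Milnor, *Dynamics in One Complex Variable*, 3rd ed., Princeton, 2006.
- [PM] R. Pérez-Marco, *Fixed points and circle maps*, Acta Math. 179 (1997).
- [PS] C.-E. Pfister, W. Sullivan, *Large deviations estimates for dynamical systems without the specification property. Applications to the β-shifts*, Nonlinearity 18 (2005).
- [PU] F. Przytycki, M. Urbański, *Conformal Fractals: Ergodic Theory Methods*, Cambridge, 2010.
- [Si] K. Sigmund, *On dynamical systems with the specification property*, Trans. Amer. Math. Soc. 190 (1974).
- [Ta] A. Talebi, *Non-statistical rational maps*, arXiv:2003.02185.
- [Zh] G. Zhang, *All bounded type Siegel disks of rational maps are quasi-disks*, Invent. Math. 185 (2011).
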